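# The Gauss sum and the dimension of a semisimple factorizable Hopf algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the dimension of a semisimple factorizable Hopf algebra has the form $4^km$ with $m$ odd, and that its central charge satisfies $c\equiv m-1 \pmod 4$. This proves and strengthens a conjecture of Sommerhäuser and Zhu. The result is best possible: in dimension greater than one, these are the only constraints on the dimension and the central charge.

## 1. Introduction

Let $A$ be a semisimple factorizable Hopf algebra of dimension $n$. Let $u$ be its Drinfel'd element and $\chi$ the character of its regular representation. The *Gauss sum* of $A$ is $\chi(u^{-1})$, and it satisfies $\chi(u^{-1})\chi(u)=n$. Over $\mathbb C$, the *central charge* $c$ is defined modulo $8$ by $\chi(u^{-1})=\sqrt n\,e^{2\pi ic/8}$.

### Previous results

In characteristic zero, Sommerhäuser and Zhu [SZ, Thm. 4.3] proved the following.

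* If $n$ is odd, then $c\equiv n-1\pmod 4$, and $\chi(u^{-q})=\left(\frac qn\right)\chi(u^{-1})$ for $q$ prime to $n$.
* If $n$ is even, then $\chi(u)^4=\chi(u^{-1})^4$, that is, $c$ is an integer.

They conjectured [SZ, Conj. 4.3] that if $n$ is even, then $4\mid n$ and $\chi(u)^2=\chi(u^{-1})^2$. The second statement means that $c$ is even.

Dong, Lin and Ng [DLN, §6] extended the integrality of $c$ to all integral modular categories. Chakravarthy, Czenky and Plavnik [CCP] showed that a modular category of Frobenius–Perron dimension $\equiv2\pmod4$ has a semion factor. The semion category has no fiber functor, so their theorem implies the statement $4\mid n$. Galindo, Gallego and Morales [GGM] recently decided which members of a list of small modular categories come from Hopf algebras. To my knowledge, the evenness of $c$ has remained open, and no further general restriction on $n$ was known.

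### New results

**Theorem A.** *Let $A$ be a semisimple factorizable Hopf algebra of dimension $n$ over any field. Then:*

1. *$n=4^km$ with $k\ge0$ and $m$ odd.*
2. *$\chi(u^{-1})^2=(-1)^{(m-1)/2}\,n$ and $\chi(u)=(-1)^{(m-1)/2}\chi(u^{-1})$. Over $\mathbb C$ this says that $c\equiv m-1\pmod4$.*
3. *$\chi(u^{-q})=\left(\frac qm\right)\chi(u^{-1})$ for every integer $q$ prime to $n$, where $\left(\frac qm\right)$ is the Jacobi symbol.*

All three statements are new for even $n$, and they go beyond the conjecture. For example, (1) excludes the dimensions $8,24,32,40,\dots$, and (2) excludes $c\equiv2\pmod 4$ in dimension $4^k$. The next theorem shows that no further constraint exists.

**Theorem B.** *Let $n=4^km>1$ with $m$ odd. Each of the two square roots of $(-1)^{(m-1)/2}n$ is the Gauss sum of a complex semisimple factorizable Hopf algebra of dimension $n$.*

Theorem A rests on a structural result. Call a braided autoequivalence *fixed-point-free* if $\mathbf 1$ is the only simple object that it fixes up to isomorphism. A *condensation* of a modular category $\mathcal C$ is the category $\mathcal C_B^0$ of local modules over a connected étale algebra $B\in\mathcal C$.

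**Theorem C.** *Let $\mathcal C$ be a non-degenerate braided fusion category over $\mathbb C$ with a fiber functor. Then a finite, possibly empty, sequence of condensations leads from $\mathcal C$ to a category with a fixed-point-free braided autoequivalence.*

Section 7 also determines which pointed Witt classes come from Hopf algebras.

### Method

We prove Theorem C in §3. A determinant argument then shows that $c$ is even (§4). To obtain the full theorem, we gauge the odd-order part of the autoequivalence and use its $2$-part to get congruences for matrix entries of the modular representation (§§5–6).

Several ideas are borrowed. The condensation used in §3 is the "ambichiral" category of [BEK]. Determinants are used to constrain twists and central charges in [V] and [SZ, §1.6]. The second relation in (5.5) is a $2$-primary version of the identity [SZ, Cor. 2.5], which is used there for odd exponents.

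## 2. Results used

All categories are over $\mathbb C$. An *integral modular category* is a non-degenerate braided fusion category whose simple objects $X$ have integer Frobenius–Perron dimensions $d_X$. We give it the unique spherical structure whose dimensions are the $d_X$ [ENO1, Props. 8.23, 8.24]. Let $\theta_X$ be the twists, and put
$$\dim\mathcal C=\sum_X d_X^2,\qquad \tau(\mathcal C)=\sum_Xd_X^2\theta_X .$$
For a complex semisimple factorizable Hopf algebra $A$, the category $\operatorname{Rep}A$ is integral modular, with dimension $\dim A$ and with twist given by $u^{-1}$. In particular $\tau(\operatorname{Rep}A)=\chi(u^{-1})$ [SZ, §4.2].

In (F1)–(F5), $\mathcal C$ is integral modular, $n=\dim\mathcal C$ and $\tau=\tau(\mathcal C)$.

**(F1) Modular data** [BK, §3.1], [SZ, §1]. The matrix $T=\operatorname{diag}(\theta_X)$ has finite order $N$. The unnormalized $S$-matrix is symmetric, has entries in $\mathbb Q(\zeta_N)$, and satisfies
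$$S\overline S=n,\qquad S^4=n^2,\qquad (ST)^3=\tau S^2,\qquad\tau\overline\tau=n .$$
For simple $X$, the map $\xi_X(Y)=S_{XY}/d_X$ is a character of the Grothendieck ring, so its values are algebraic integers. For invertible $z$ one has $\theta_{z\otimes X}=\xi_X(z)^{-1}\theta_z\theta_X$. Braided autoequivalences preserve $S$ and $T$, because the spherical structure is unique.

**(F2) Galois action** [SZ, Prop. 1.4]. For $\sigma\in\operatorname{Gal}(\mathbb Q(\zeta_N)/\mathbb Q)$ there is a unique permutation $\hat\sigma$ of the simple objects with $\sigma(S_{XY})=S_{\hat\sigma X,Y}$. This defines a group action, and $d_{\hat\sigma X}=d_X$. Write $\sigma(S)=P_\sigma S$ with $P_\sigma$ a permutation matrix. By uniqueness, $\hat\sigma$ commutes with every permutation that preserves $S$.

**(F3) Congruence property** [DLN, Thm. II]. Let
$$\mathfrak s=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad \mathfrak t=\begin{pmatrix}1&1\\0&1\end{pmatrix}.$$
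These generate $\mathrm{SL}_2(\mathbb Z)$, with defining relations $\mathfrak s^4=1$ and $(\mathfrak s\mathfrak t)^3=\mathfrak s^2$. Let $\rho$ be a linear representation of $\mathrm{SL}_2(\mathbb Z)$ such that $s=\rho(\mathfrak s)$ and $t=\rho(\mathfrak t)$ are scalar multiples of $S$ and $T$, and let $l$ be the order of $t$. Then $\rho$ factors through $\mathrm{SL}_2(\mathbb Z/l)$ and is defined over $\mathbb Q(\zeta_l)$. If $ab\equiv1\pmod l$ and $\sigma_a(\zeta_l)=\zeta_l^a$, then
$$\sigma_a(s)s^{-1}=t^ast^bst^as^{-1}=\rho(\operatorname{diag}(a,b)).$$

**(F4) Étale algebras** [DMNO, §§3, 5], [DNO, §2.4]. Let $B\in\mathcal C$ be a connected étale algebra of dimension $d$. Then $\mathcal C_B^0$ is non-degenerate, has dimension $n/d^2$, and is Witt equivalent to $\mathcal C$. It is integral, since the dimensions of its objects are rational. The number $\tau/\sqrt n$ is invariant under Witt equivalence [DMNO, Lem. 5.27]. Hence
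$$\dim\mathcal C=d^2\dim\mathcal C_B^0,\qquad \tau(\mathcal C)=d\,\tau(\mathcal C_B^0).\tag{2.1}$$
If $F:\mathcal C\to\mathcal A$ is a surjective central functor to a fusion category, with right adjoint $I$, then $L=I(\mathbf 1)$ is a connected étale algebra. Its module category $\mathcal C_L$ is tensor equivalent to $\mathcal A$.

**(F5) Étale algebras in a product** [DNO, Lem. 3.5, Thm. 3.6]. Let $L$ be a connected étale algebra in $\mathcal C\boxtimes\mathcal C^{\rm rev}$. Then there are connected étale algebras $B_1,B_2\in\mathcal C$, fusion subcategories $\mathcal C_i\subseteq\mathcal C^0_{B_i}$, and a braided equivalence $\phi:\mathcal C_1\to\mathcal C_2$ with the following property. The algebra $L$ contains $B_1\boxtimes B_2$, and it is the étale algebra
$$\bigoplus_{X\in\operatorname{Irr}\mathcal C_1}X^*\boxtimes\phi(X)\quad\text{in}\quad(\mathcal C\boxtimes\mathcal C^{\rm rev})^0_{B_1\boxtimes B_2}=\mathcal C^0_{B_1}\boxtimes(\mathcal C^0_{B_2})^{\rm rev}.$$

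**(F6) Gauging** [ENO2, Thms. 5.2, 7.12, §8], [DGNO, §4.4]; see also [CGPW, §3]. Let $\mathcal B$ be a non-degenerate braided fusion category. The group $\operatorname{Aut}^{\rm br}(\mathcal B)$ of isomorphism classes of braided autoequivalences is finite [ENO1, Thm. 2.31].

Let $\Gamma$ be a finite group. A homomorphism $\Gamma\to\operatorname{Aut}^{\rm br}(\mathcal B)$ is induced by a faithfully graded braided $\Gamma$-crossed category $\mathcal E=\bigoplus_{g}\mathcal E_g$ with trivial component $\mathcal B$, provided two obstructions vanish. The first lies in $H^3(\Gamma,\operatorname{Inv}\mathcal B)$ and is natural in $\Gamma$, where $\operatorname{Inv}\mathcal B$ is the group of invertible objects. The second lies in $H^4(\Gamma,\mathbb C^\times)$.

For any such $\mathcal E$, the equivariantization $\mathcal E^\Gamma$ is a non-degenerate braided fusion category. It contains the Tannakian category $\operatorname{Rep}\Gamma$, whose centralizer is $\mathcal B^\Gamma$. Its condensation by the algebra of functions on $\Gamma$ is $\mathcal B$.

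**(F7) Equivariant objects** [BN]. The simple objects of $\mathcal B^\Gamma$ lying over the orbit of a simple object $Y\in\mathcal B$ correspond to the irreducible projective representations of the stabilizer $\Gamma_Y$ with a certain cocycle. Tensoring with a linear character of $\Gamma$ corresponds to tensoring with its restriction to $\Gamma_Y$.

We say that an integral modular category $\mathcal C$ has **property $(*)$** if
$$\dim\mathcal C=4^km\ \text{ with $m$ odd},\qquad\text{and}\qquad\tau(\mathcal C)^2=(-1)^{(m-1)/2}\dim\mathcal C.$$

**Lemma 2.1.** *An integral modular category has property $(*)$ if and only if any given condensation of it does. The same holds for the property $\tau^4=\dim^2$.*

*Proof.* Use (2.1) and the fact that $d^2$ is a power of $4$ times an integer congruent to $1$ modulo $4$. ∎

## 3. Proof of Theorem C

We use induction on $\dim\mathcal C$. By Tannaka reconstruction, $\mathcal C=\operatorname{Rep}H$ for a semisimple Hopf algebra $H$. Let $D$ be the Drinfel'd double of $H$. It contains $H$ and $K=H^{*\rm cop}$ as Hopf subalgebras, and multiplication $K\otimes H\to D$ is bijective. By non-degeneracy,
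$$\mathcal Z:=\operatorname{Rep}D\simeq\mathcal Z(\mathcal C)\simeq\mathcal C\boxtimes\mathcal C^{\rm rev}.$$
Under this equivalence, restriction to $H$ is the functor $X\boxtimes Y\mapsto X\otimes Y$.

Consider the other restriction functor, $\mathcal Z\to\operatorname{Rep}K$. It is surjective, because $D$ is free over $K$. It is central, because the R-matrix of $D$ has one leg in $K$ and therefore braids any $D$-module past any $K$-module. By (F4), the coinduced module
$$L=\operatorname{Hom}_K(D,\mathbb C)$$
is a connected étale algebra in $\mathcal Z$, and $\mathcal Z_L\simeq\operatorname{Rep}K$. In particular, $\mathcal Z_L$ has a fiber functor.

As an $H$-module, $L$ is $\operatorname{Hom}_{\mathbb C}(H,\mathbb C)$ with the action by right translation. Thus
$$\dim L=\dim\mathcal C,\qquad\dim\operatorname{Hom}_H(\mathbb C,L)=1.\tag{3.1}$$

Apply (F5) to $L$, and put $B=B_1\boxtimes B_2$. Extension of scalars gives a tensor functor
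$$\mathcal C^0_{B_1}\boxtimes(\mathcal C^0_{B_2})^{\rm rev}=\mathcal Z_B^0\longrightarrow\mathcal Z_L,\qquad M\mapsto M\otimes_BL .$$
Hence both $\mathcal C^0_{B_1}$ and $\mathcal C^0_{B_2}$ have fiber functors. If some $B_i\ne\mathbf 1$, then $\dim\mathcal C^0_{B_i}<\dim\mathcal C$, and we finish by induction.

Suppose that $B_1=B_2=\mathbf 1$. Then $L=\bigoplus_{X\in\operatorname{Irr}\mathcal C_1}X^*\boxtimes\phi(X)$ has dimension $\dim\mathcal C_1=\dim\mathcal C_2$. By (3.1), $\mathcal C_1=\mathcal C_2=\mathcal C$, so $\phi$ is a braided autoequivalence of $\mathcal C$. Again by (3.1),
$$1=\sum_X\dim\operatorname{Hom}_{\mathcal C}(\mathbf 1,X^*\otimes\phi(X))=\#\{X\in\operatorname{Irr}\mathcal C:\phi(X)\cong X\}.$$
So $\phi$ is fixed-point-free. ∎

## 4. The central charge is even

**Proposition 4.1.** *If an integral modular category $\mathcal B$ has a fixed-point-free braided autoequivalence $\phi$, then $\tau(\mathcal B)^4=(\dim\mathcal B)^2$.*

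*Proof.* Write $n=\dim\mathcal B$ and $\tau=\tau(\mathcal B)$, and choose $\ell$ with $\ell^3=\tau/\sqrt n$. By (F1), the assignment $\mathfrak s\mapsto S/\sqrt n$, $\mathfrak t\mapsto T/\ell$ is a representation of $\mathrm{SL}_2(\mathbb Z)$. It commutes with the permutation matrix $\Phi$ of $\phi$.

Let $h$ be the order of $\Phi$. For $d\mid h$, let $E_d$ be the eigenspace of $\Phi$ with eigenvalue $e^{2\pi i/d}$. It is a subrepresentation. It has a basis consisting of one vector supported on each $\phi$-orbit $O\subseteq\operatorname{Irr}\mathcal B$ whose length is divisible by $d$. The twist has a constant value $\theta_O$ on $O$, so
$$\delta_d:=\det\big((T/\ell)|_{E_d}\big)=\prod_{O:\ d\text{ divides }|O|}\theta_O/\ell .$$
The abelianization of $\mathrm{SL}_2(\mathbb Z)$ has order $12$, so $\delta_d^{12}=1$.

Let $\mu$ be the Möbius function. The sum of $\mu(d)$ over the divisors $d$ of $|O|$ vanishes unless $|O|=1$, and the only orbit of length one is $\{\mathbf 1\}$. Therefore
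$$\prod_{d\mid h}\delta_d^{\mu(d)}=\theta_{\mathbf 1}/\ell=\ell^{-1}.$$
Hence $\ell^{12}=1$, which says $\tau^4=n^2$. ∎

Together with Theorem C and Lemma 2.1, this already proves that $c$ is even.

## 5. A 2-adic criterion

Let $\mathcal D$ be an integral modular category, and let $z$ be an invertible object of odd order $r$ whose powers all have twist $1$. For simple $Y$, write $zY=z\otimes Y$ and put $\deg Y=\xi_Y(z)$, an $r$-th root of unity. By (F1) we have $\deg z=1$, and
$$S_{zY,Y'}=\deg(Y')\,S_{YY'},\qquad\deg(zY)=\deg Y,\qquad\theta_{zY}=\deg(Y)^{-1}\theta_Y.\tag{5.1}$$
The simple objects of degree $1$ are those that centralize $z$. Let $\Omega$ be the set of $\langle z\rangle$-orbits of length $r$ consisting of simple objects of degree $1$. It contains the orbit of $\mathbf 1$.

**Proposition 5.1.** *Suppose that $\tau(\mathcal D)^4=(\dim\mathcal D)^2$. Suppose also that $\mathcal D$ has a braided autoequivalence $\pi$ such that*

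* *$\pi(z)\cong z$;*
* *the permutation of $\operatorname{Irr}\mathcal D$ induced by $\pi$ has order a power of $2$;*
* *the orbit of $\mathbf 1$ is the only element of $\Omega$ fixed by $\pi$.*

*Then $\mathcal D$ has property $(*)$.*

*Proof.* Write $n=\dim\mathcal D$ and $\tau=\tau(\mathcal D)$. Let $\sigma$ be the automorphism of the maximal cyclotomic field that inverts all roots of unity of $2$-power order and fixes those of odd order. Since $\tau^2=\pm n$, we have
$$\sigma(\tau)=\varepsilon\tau,\qquad\varepsilon\in\{1,-1\}.$$
We will show that the exponent of $2$ in $n$ is even and that $\varepsilon=1$.

**Step 1: a simple object fixed by $\pi$ and $\hat\sigma$.** Fix a primitive $r$-th root of unity $\zeta$, and let $\Sigma$ be the set of simple objects of degree $\zeta$. We claim that $|\Sigma|$ is odd.

On the vector space with basis $(e_Y)_{Y\in\operatorname{Irr}\mathcal D}$, define $Qe_Y=e_{zY}$ and $Me_Y=\deg(Y)e_Y$. By (5.1), $SQ=MS$. Transposing gives $Q^{-1}S=SM$. So $S$ restricts to an isomorphism
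$$\{v:Qv=\zeta v,\ Mv=v\}\longrightarrow\{w:Mw=\zeta w,\ Qw=w\}.$$
The first space has dimension $|\Omega|$. The dimension of the second is the number of $\langle z\rangle$-orbits in $\Sigma$. These orbits have odd length, so $|\Sigma|\equiv|\Omega|\pmod2$. Finally, $|\Omega|$ is odd, because a permutation of $2$-power order acts on it with exactly one fixed point. This proves the claim.

The permutation $\pi$ preserves $\Sigma$ because it fixes $z$. The permutation $\hat\sigma$ preserves $\Sigma$ because $\deg(\hat\sigma Y)=\sigma(\deg Y)$ and $r$ is odd. By (F2) they commute, and $\hat\sigma^2=1$, so they generate a $2$-group. Hence there is a simple object $X$ with
$$\deg X=\zeta,\qquad\pi X=X,\qquad\hat\sigma X=X .$$

**Step 2: the $2$-part of the modular representation.** Since $\tau^4=n^2$, (F1) shows that $\rho(\mathfrak s)=S/\tau$, $\rho(\mathfrak t)=T$ defines a representation of $\mathrm{SL}_2(\mathbb Z)$. Write the order of $T$ as $N=N_2N'$, with $N_2$ a power of $2$ and $N'$ odd. By (F3), $\rho$ is a representation of
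$$\mathrm{SL}_2(\mathbb Z/N)=\mathrm{SL}_2(\mathbb Z/N_2)\times\mathrm{SL}_2(\mathbb Z/N').$$
Choose an integer $e$ with $e\equiv1\pmod{N_2}$ and $e\equiv0\pmod{N'}$. Put $\eta_Y=\theta_Y^e$, a root of unity of $2$-power order. Define
$$U=\rho(\mathfrak t,1)=\operatorname{diag}(\eta_Y),\qquad V=\rho(\mathfrak s\mathfrak t\mathfrak s^{-1},1)=SUS^{-1},\qquad J=\rho(-1,1).$$
On $\mathbb Q(\zeta_N)$ we have $\sigma=\sigma_{1-2e}$. So (F3), with $a=b=1-2e$, and (F2) give
$$J=\sigma(S/\tau)\,(S/\tau)^{-1}=\varepsilon P_\sigma.\tag{5.2}$$

**Step 3: the entries $F(j):=(V^j)_{XX}$, for $j\in\mathbb Z$.** The matrix $V$ commutes with $\rho(1,\mathfrak t)=T^{1-e}$. By (5.1), $\theta_{z^lX}=\zeta^{-l}\theta_X$. In particular $r\mid N'$, and so $\theta_{z^lX}^{1-e}=\zeta^{-l}\theta_X^{1-e}$. It follows that
$$(V^j)_{z^lX,X}=0\qquad\text{for }0<l<r.$$
On the other hand, $S^{-1}=\overline S/n$ and (5.1) give
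$$(V^j)_{z^lX,X}=\frac1n\sum_Y\deg(Y)^l\,|S_{XY}|^2\,\eta_Y^j .$$
Summing over $0\le l<r$, we obtain
$$F(j)=\frac rn\sum_{\deg Y=1}|S_{XY}|^2\,\eta_Y^j .$$
For $Y$ of degree $1$ we have $S_{X,zY}=\zeta S_{XY}$ and $\eta_{zY}=\eta_Y$. So the summand is constant on $\langle z\rangle$-orbits, and it vanishes on orbits of length less than $r$. Put $f=n/(rd_X)^2$, and choose an object $Y_O$ in each orbit $O\in\Omega$. Then
$$fF(j)=\sum_{O\in\Omega}|\xi_X(Y_O)|^2\,\eta_{Y_O}^j .$$

Because $\pi X=X$, these terms are constant on the $\pi$-orbits in $\Omega$. The orbit of $\mathbf 1$ contributes $1$, and all other $\pi$-orbits in $\Omega$ have even length. Let $\mathcal O$ be the ring of integers of $\mathbb Q(\zeta_N)$. We conclude that
$$fF(j)=1+2\sum_i c_i\,\omega_i^{\,j},\tag{5.3}$$
where the elements $c_i\in\mathcal O$ and the roots of unity $\omega_i\in\mathcal O$ of $2$-power order do not depend on $j$.

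**Step 4: the dimension.** Since $F(0)=1$, the rational number $f$ lies in $1+2\mathcal O$. So $f$ is an odd integer. Therefore $n=f\,(rd_X)^2$ has the form $4^km$ with $m$ odd.

**Step 5: the sign.** Let $\mathfrak p$ be a prime of $\mathcal O$ above $2$. Roots of unity of $2$-power order are congruent to $1$ modulo $\mathfrak p$. Thus (5.3) gives
$$fF(j)\equiv fF(0)=f\pmod{2\mathfrak p}\qquad\text{for all }j.\tag{5.4}$$
Put $\mathfrak v=\mathfrak s\mathfrak t\mathfrak s^{-1}$. The matrices
$$\mathfrak t\mathfrak v\mathfrak t=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad\mathfrak t\mathfrak v^2=\begin{pmatrix}-1&1\\-2&1\end{pmatrix}$$
both have square $-1$. Hence
$$UVU=J\,U^{-1}V^{-1}U^{-1},\qquad UV^2=J\,V^{-2}U^{-1}.\tag{5.5}$$
Take $(X,X)$-entries, using (5.2) and $\hat\sigma X=X$. This gives
$$\eta_X^4F(1)=\varepsilon F(-1),\qquad\eta_X^2F(2)=\varepsilon F(-2).$$
Multiply by $f$ and apply (5.4). The odd integer $f$ is invertible modulo $2\mathfrak p$, since $4\in2\mathfrak p$. We get
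$$\eta_X^4\equiv\varepsilon\qquad\text{and}\qquad\eta_X^2\equiv\varepsilon\pmod{2\mathfrak p}.$$
So $\varepsilon\equiv\varepsilon^2=1\pmod{2\mathfrak p}$. As $2\notin2\mathfrak p$, this forces $\varepsilon=1$.

The classical Gauss sum $g_m=\sum_{x \bmod m}e^{2\pi ix^2/m}$ satisfies $g_m^2=(-1)^{(m-1)/2}m$ and is fixed by $\sigma$. Since $\tau^2=\pm4^km$, the number $\tau/(2^kg_m)$ is a fourth root of unity. It is fixed by $\sigma$, whereas $\sigma(i)=-i$. Therefore $\tau=\pm2^kg_m$, which proves $(*)$. ∎

## 6. Proof of Theorem A

**Proposition 6.1.** *An integral modular category $\mathcal B$ with a fixed-point-free braided autoequivalence $\phi$ has property $(*)$.*

*Proof.* We construct a category $\mathcal D$ that satisfies the hypotheses of Proposition 5.1 and has $\mathcal B$ as a condensation.

*A crossed extension.* Let $h$ be the order of $\phi$ in $\operatorname{Aut}^{\rm br}(\mathcal B)$. Let $\Gamma=\mathbb Z/h^2$, and map its generator to $\phi$. We check that the obstructions in (F6) vanish.

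The first obstruction is inflated from $H^3(\mathbb Z/h,\operatorname{Inv}\mathcal B)$. By periodicity, every class in this group has the form $\alpha\cup\beta$, where $\alpha\in H^1(\mathbb Z/h,\operatorname{Inv}\mathcal B)$ and $\beta$ generates $H^2(\mathbb Z/h,\mathbb Z)=\operatorname{Hom}(\mathbb Z/h,\mathbb Q/\mathbb Z)$. The inflation of $\beta$ to $\Gamma$ is divisible by $h$, and $h\alpha=0$. So the first obstruction vanishes. The second vanishes because $H^4(\Gamma,\mathbb C^\times)=0$ for cyclic $\Gamma$.

We obtain a braided $\Gamma$-crossed extension $\mathcal E$ of $\mathcal B$. The only simple object of $\mathcal B$ fixed by $\Gamma$ is $\mathbf 1$.

*The category $\mathcal D$.* Write $\Gamma=G\times P$, where $G$ has odd order $r$ and $P$ is a $2$-group. Then $\mathcal E_G=\bigoplus_{g\in G}\mathcal E_g$ is a braided $G$-crossed extension of $\mathcal B$. Put
$$\mathcal D=(\mathcal E_G)^G.$$
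By (F6), $\mathcal D$ is non-degenerate and $\mathcal B$ is a condensation of it.

Since $G$ is abelian, $\mathcal D$ is $G$-graded, with integral trivial component $\mathcal B^G$. For simple $Y\in\mathcal D$, both $Y\otimes Y^*$ and $Y^{\otimes r}$ lie in $\mathcal B^G$. So $d_Y^2$ and $d_Y^r$ are integers. As $r$ is odd, $d_Y$ is rational, hence an integer. Thus $\mathcal D$ is integral modular. By Proposition 4.1 and Lemma 2.1, $\tau(\mathcal D)^4=(\dim\mathcal D)^2$.

*The object $z$ and the set $\Omega$.* Let $z\in\operatorname{Rep}G\subseteq\mathcal D$ be a faithful linear character of the cyclic group $G$. It has order $r$, and its powers have twist $1$. The simple objects of degree $1$ are those of $\mathcal B^G$.

Every stabilizer $G_Y$ is cyclic, so its $2$-cocycles are coboundaries. By (F7), the simple objects of $\mathcal B^G$ over the $G$-orbit of $Y\in\operatorname{Irr}\mathcal B$ form a single $\langle z\rangle$-orbit of length $|G_Y|$. Hence the forgetful functor induces a bijection
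$$\Omega\longrightarrow\{Y\in\operatorname{Irr}\mathcal B:\ Y\text{ is fixed by }G\}.\tag{6.1}$$

*The autoequivalence $\pi$.* Since $\Gamma=G\times P$ is abelian, $P$ preserves each $\mathcal E_g$ and acts on $\mathcal D$. Explicitly, $p\in P$ sends an equivariant object $(Y,\ v_g:gY\to Y)$ to $pY$, with structure maps
$$g(pY)\cong p(gY)\xrightarrow{\ p(v_g)\ }pY .$$
The braiding of $\mathcal D$ is the crossed braiding followed by a structure map. The crossed braiding is $\Gamma$-equivariant by the definition of a braided crossed category. So $P$ acts by braided autoequivalences. This action fixes $z$ up to isomorphism, since $z$ is the unit object with scalar structure maps. It also commutes with the forgetful functor.

Let $\pi$ be the action of a generator of $P$. It permutes $\operatorname{Irr}\mathcal D$ with $2$-power order. Under (6.1), the fixed points of $\pi$ in $\Omega$ correspond to the simple objects of $\mathcal B$ fixed by both $G$ and $P$. The only such object is $\mathbf 1$.

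By Proposition 5.1, $\mathcal D$ has property $(*)$. By Lemma 2.1, so does $\mathcal B$. ∎

**Proof of Theorem A.** First let the field be $\mathbb C$. By Theorem C, Proposition 6.1 and Lemma 2.1, the category $\operatorname{Rep}A$ has property $(*)$. Together with $\chi(u)\chi(u^{-1})=n$, this gives (1) and (2). It also gives $\chi(u^{-1})=\pm2^kg_m$.

The order $N$ of $u$ divides $n^3$ ([EG2, Thm. 4.3], [SZ, §4.2]). So an integer $q$ prime to $n$ defines an automorphism $\sigma_q$ of $\mathbb Q(\zeta_{Nm})$. By the classical identity $\sigma_q(g_m)=\left(\frac qm\right)g_m$,
$$\chi(u^{-q})=\sum_Xd_X^2\theta_X^q=\sigma_q\big(\chi(u^{-1})\big)=\left(\frac qm\right)\chi(u^{-1}).$$
This proves (3).

The hypotheses and conclusions are unaffected by field extension. In characteristic zero, $A$ and its R-matrix are defined over a finitely generated subfield, which embeds in $\mathbb C$. So the theorem holds in characteristic zero.

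In characteristic $p$ we may assume that the field is algebraically closed. Factorizability gives an algebra isomorphism between the double of $A$ and $A\otimes A$ [Sch, Thm. 4.3]. So the double is semisimple, and hence so is its Hopf subalgebra $A^{*\rm cop}$. By [EG1, Thms. 2.1, 2.3], a semisimple and cosemisimple quasitriangular Hopf algebra lifts to a quasitriangular Hopf algebra over the Witt vectors, with semisimple generic fiber. Factorizability is the non-vanishing of a determinant, so the generic fiber is factorizable. The theorem holds for the generic fiber, and the identities in (2) and (3) reduce modulo $p$. ∎

## 7. Sharpness and consequences

**Proof of Theorem B.** We use the standard commutative examples; the cyclic ones are due to Radford (see [SZ, §4.4]).

Let $\beta$ be a bicharacter of a finite abelian group $M$ such that $\beta(x,y)\beta(y,x)$ is non-degenerate. The algebra of functions on $M$, with primitive idempotents $e_x$ and R-matrix $\sum\beta(x,y)\,e_x\otimes e_y$, is a factorizable Hopf algebra. We have $u^{-1}=\sum\beta(x,x)e_x$, so the Gauss sum is $\sum_x\beta(x,x)$. Consider two families.

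* Let $M=\mathbb Z/p$ for an odd prime $p$, and $\beta(x,y)=e^{2\pi iaxy/p}$ with $p\nmid a$. The Gauss sum is $\left(\frac ap\right)g_p$.
* Let $M=(\mathbb Z/2)^2$. The bicharacters $(-1)^{x_1y_2}$ and $(-1)^{x_1y_1+x_1y_2+x_2y_2}$ have Gauss sums $2$ and $-2$.

Dimensions and Gauss sums multiply under tensor products. Write $n$ as a non-empty product of odd primes and factors $4$, and take a corresponding tensor product. Its Gauss sum is a square root of $(-1)^{(m-1)/2}n$. Changing the bicharacter in one factor gives the other root. ∎

The example of dimension $4$ with Gauss sum $-2$ gives the *three-fermion category*.

Let $\mathcal W_{\rm pt}=\bigoplus_p\mathcal W_{\rm pt}(p)$ be the group of Witt classes of pointed modular categories, that is, of metric groups $(M,q)$. The group $\mathcal W_{\rm pt}(2)$ has order $16$ [DNO, §2.7].

**Corollary 7.1.** *A class in $\mathcal W_{\rm pt}$ contains the representation category of a complex semisimple factorizable Hopf algebra if and only if its component in $\mathcal W_{\rm pt}(2)$ is trivial or is the three-fermion class. These classes form a subgroup of index $8$.*

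*Proof.* A quadratic form on a group of odd order has the form $\beta(x,x)$ for a bicharacter $\beta$. So the construction above realizes all the stated classes.

Conversely, suppose that the class of $\operatorname{Rep}A$ is pointed. After tensoring $A$ with an example of odd dimension, we may assume that it is the class of a metric $2$-group $(M,q)$. Then $\operatorname{Rep}A\boxtimes\mathcal C(M,q)^{\rm rev}$ is integral and Witt trivial. It therefore contains an étale algebra $L$ with $(\dim L)^2=n|M|$ [DNO, §§2.4, 2.7], so $n|M|$ is a square.

By Theorem A, $n=4^km$ with $m$ odd. Hence $m$ and $|M|$ are both squares. In particular $m\equiv1\pmod4$, so $\tau/\sqrt{\dim}=\pm1$ for $\operatorname{Rep}A$, and therefore also for $(M,q)$.

Now consider the homomorphism
$$\mathcal W_{\rm pt}(2)\to\langle\zeta_8\rangle\times\mathbb Z/2,\qquad(M,q)\mapsto\big(\tau/\sqrt{|M|},\ \log_2|M|\big),$$
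where $\zeta_8=e^{2\pi i/8}$. It sends the generators $(\mathbb Z/2,\,i^{x^2})$ and $(\mathbb Z/4,\,\zeta_8^{x^2})$ to $(\zeta_8,1)$ and $(\zeta_8,0)$. So it is surjective, hence bijective. The preimages of $(\pm1,0)$ are the trivial class and the three-fermion class. ∎

**Corollary 7.2.** *Let $A$ be a complex semisimple factorizable Hopf algebra, and let $N$ be the order of $u$. Then $\mathfrak s\mapsto S/\chi(u^{-1})$, $\mathfrak t\mapsto T$ is a linear representation of $\mathrm{SL}_2(\mathbb Z/N)$. Thus the modular datum of $A$ always extends to a congruence datum in the sense of [SZ, Def. 2.1].*

*Proof.* Theorem A gives $\chi(u^{-1})^4=n^2$. Now apply (F1) and (F3). ∎

**Remark.** Theorem A does not extend to integral modular categories, even to those that satisfy both conclusions of the conjecture. The metric group $(\mathbb Z/2,\,i^{x^2})^{\oplus2}$ has $n=4$ and $c=2$, which violates (2). The metric group $(\mathbb Z/2,\,i^{x^2})\oplus(\mathbb Z/4,\,\zeta_8^{-x^2})$ has $n=8$ and $c=0$, which violates (1).

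## References

[BEK] J. Böckenhauer, D. E. Evans, Y. Kawahigashi, *Chiral structure of modular invariants for subfactors*, Comm. Math. Phys. 210 (2000), 733–784.

[BK] B. Bakalov, A. Kirillov Jr., *Lectures on tensor categories and modular functors*, Amer. Math. Soc., 2001.

[BN] S. Burciu, S. Natale, *Fusion rules of equivariantizations of fusion categories*, J. Math. Phys. 54 (2013), 013511.

[CCP] A. Chakravarthy, A. Czenky, J. Plavnik, *On modular categories with Frobenius–Perron dimension congruent to 2 modulo 4*, arXiv:2308.12546.

[CGPW] S. X. Cui, C. Galindo, J. Plavnik, Z. Wang, *On gauging symmetry of modular categories*, Comm. Math. Phys. 348 (2016), 1043–1064.

[DGNO] V. Drinfeld, S. Gelaki, D. Nikshych, V. Ostrik, *On braided fusion categories I*, Selecta Math. 16 (2010), 1–119.

[DLN] C. Dong, X. Lin, S.-H. Ng, *Congruence property in conformal field theory*, Algebra Number Theory 9 (2015), 2121–2166.

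[DMNO] A. Davydov, M. Müger, D. Nikshych, V. Ostrik, *The Witt group of non-degenerate braided fusion categories*, J. reine angew. Math. 677 (2013), 135–177.

[DNO] A. Davydov, D. Nikshych, V. Ostrik, *On the structure of the Witt group of braided fusion categories*, Selecta Math. 19 (2013), 237–269.

[EG1] P. Etingof, S. Gelaki, *On finite-dimensional semisimple and cosemisimple Hopf algebras in positive characteristic*, Int. Math. Res. Not. 1998, 851–864.

[EG2] P. Etingof, S. Gelaki, *On the exponent of finite-dimensional Hopf algebras*, Math. Res. Lett. 6 (1999), 131–140.

[ENO1] P. Etingof, D. Nikshych, V. Ostrik, *On fusion categories*, Ann. of Math. 162 (2005), 581–642.

[ENO2] P. Etingof, D. Nikshych, V. Ostrik, *Fusion categories and homotopy theory*, Quantum Topol. 1 (2010), 209–273.

[GGM] C. Galindo, C. Gallego, Y. Morales, *Fiber functors of equivariantizations of finite tensor categories*, arXiv:2607.10525.

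[Sch] H.-J. Schneider, *Some properties of factorizable Hopf algebras*, Proc. Amer. Math. Soc. 129 (2001), 1891–1898.

[SZ] Y. Sommerhäuser, Y. Zhu, *On the central charge of a factorizable Hopf algebra*, Adv. Math. 236 (2013), 158–223. Numbering follows arXiv:0906.3471.

[V] C. Vafa, *Toward classification of conformal theories*, Phys. Lett. B 206 (1988), 421–426.
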